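\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\bF}{\bar{F}}
\newcommand{\bN}{\bar{N}}
\newcommand{\bR}{\bar{R}}
\newcommand{\mxi}{\mathfrak{m}}
\newcommand{\nxi}{\mathfrak{n}}
\newcommand{\Om}{\Omega}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
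\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Chromatic cohomology of finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Let $E$ be Morava $E$-theory at a prime $p$.  Hutchinson, Marsh and
 Strickland proved that $\bigoplus_dE^0(BGL_d(q))$ is a polynomial ring
 under the transfer product if $p$ is odd and $q=1\pmod p$.  We show
 that it is polynomial if and only if $p$ does not divide $q$, and that
 the same holds for the unitary and symplectic groups.  The generators
 are powers of top Chern classes.  For the orthogonal groups we obtain
 a finite free extension of such a polynomial ring, with an explicit
 basis.  We also determine the indecomposables and primitives in all
 four families.  The prime $2$ is allowed throughout.
\end{abstract}

\maketitle

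\section{Introduction}\label{sec-intro}

Fix any prime $p$ and a height $n\geq 1$.  Write $E$ and $K$ for the
associated Morava $E$-theory and two-periodic Morava $K$-theory, and
$\mxi$ for the maximal ideal of $E^0$.

Let $q$ be a prime power, and let $\CV$ be one of the following
groupoids of finite-dimensional spaces over a finite field $F$:
\begin{itemize}
 \item vector spaces over $F=\F_q$ (the \emph{linear} case);
 \item nondegenerate hermitian spaces over $F=\F_{q^2}$ (the
  \emph{unitary} case);
 \item nondegenerate alternating spaces over $F=\F_q$ (the
  \emph{symplectic} case);
 \item quadratic spaces over $F=\F_q$ with nondegenerate polar form (the
  \emph{orthogonal} case).
\end{itemize}
Let $\CV_d$ consist of the spaces of dimension $d$ over $F$.  Our goal
is to describe
\[ R=\bigoplus_{d\geq 0}E^0(B\CV_d)
   \qquad\text{and}\qquad
   \bR=\bigoplus_{d\geq 0}K^0(B\CV_d).
\]
Transfer along the inclusions $\Aut(U)\times\Aut(V)\to\Aut(U\oplus V)$
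makes these into graded rings.  We denote this product by $\times$, and
use juxtaposition for the cup product.  If $p\nmid q$, then the Brauer
lift of the natural representation has Chern classes
$c_1,\dotsc,c_d\in E^0(B\CV_d)$.  Our starting point is the following
part of \cite[Theorem 1.3]{HMS}.

\begin{theorem}[Hutchinson--Marsh--Strickland]\label{thm-hms}
 In the linear case, suppose that $p>2$ and $q=1\pmod p$.  Then $R$ and
 $\bR$ are polynomial under $\times$, on generators that are cup powers
 of the classes $c_{p^k}\in E^0(B\CV_{p^k})$.
\end{theorem}

The rest of that theorem describes the indecomposables, the primitives
and certain socles.  Its authors indicate that for odd $p$ the
congruence on $q$ can be removed by Galois descent, deferring the
details.  They also expect a version for $p=2$, perhaps under the
assumption that $q=1\pmod 4$; see \cite[Remarks 1.4 and 1.5]{HMS}.  We
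give a different proof, which covers all $p$, all $q$ prime to $p$, and
all four families.

To state the results, suppose that $p\nmid q$.  Let
$\Gamma\leq\Z_p^\times$ be the closed subgroup generated by $q$ in the
linear case, by $-q$ in the unitary case, and by $q$ and $-1$ in the
other two cases.  It acts on $\Phi=(\Z/p^\infty)^n$ with finite orbits.
The \emph{order} of an orbit means the common order of its elements.
List the orbits as $\Om_0=\{0\},\Om_1,\Om_2,\dotsc$ so that their orders
do not decrease.

In the symplectic and orthogonal cases, we call an orbit \emph{real} if
it is annihilated by $2$.  The real orbits are the singletons
$\Om_0,\dotsc,\Om_{h-1}$, where $h=2^n$ if $p=2$ and $h=1$ otherwise.
In the other two cases no orbit is called real.  Put $d_j=|\Om_j|$, with
one exception: real orbits have $d_j=2$ in the symplectic case, and in
the orthogonal case with $q$ even.  Finally, put
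\[ N(d)=|\{j\mid d_j=d\}|, \qquad \bN(d)=|\{j\mid d_j\leq d\}|. \]
When $N(d)>0$, we write $G_d$ for the automorphism group of a space of
dimension $d$.  (In the orthogonal case there are two such spaces, and
Definition~\ref{defn-Gd} says which to use.)  We write $\Ind$ and
$\Prim$ for the indecomposables under $\times$ and the primitives under
the restriction coproduct, and we put
\[ X=\coprod_d\{c_d^i\in E^0(BG_d)\mid 0\leq i<N(d)\}. \]

\begin{theorem}\label{thm-main}
 Suppose that $p\nmid q$, and that $\CV$ is linear, unitary or
 symplectic.
 \begin{itemize}
  \item[(a)] Under $\times$, the ring $R$ is the polynomial algebra over
   $E^0$ on the set $X$.
  \item[(b)] We have $\bR=R/\mxi R$, so $\bR$ is the polynomial algebra
   over $K^0$ on $X$.
  \item[(c)] If $N(d)=0$, then the indecomposables and primitives of
   degree $d$ vanish.  If $N(d)>0$, then
   $\Ind(E^0(BG_d))=E^0[c_d]/g_d(c_d)$ for an explicit Weierstrass
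   polynomial $g_d$ of degree $N(d)$.  This ring is regular if and only
   if the orbits with $d_j=d$ all have the same order.
  \item[(d)] If $N(d)>0$, then $\Prim(E^0(BG_d))$ is free of rank one
   over $\Ind(E^0(BG_d))$.
  \item[(e)] If $N(d)>0$, then $c_d^{\bN(d-1)}$ generates the ideal
   $\Prim(K^0(BG_d))$, and $c_d^{\bN(d)-1}$ generates the socle of
   $K^0(BG_d)$.
  \item[(f)] For every $d$, a basis for $E^0(B\CV_d)$ is given by those
   monomial symmetric functions of the $d$ Chern roots in which, for
   each $j\geq 0$, the number of roots with exponent $j$ is divisible by
   $d_j$.
 \end{itemize}
\end{theorem}
\begin{proof}
 See Corollary~\ref{cor-poly} for (a), (b) and (f).  Part~(c) is
 Proposition~\ref{prop-ind} together with
 Proposition~\ref{prop-regular}.  Parts (d) and (e) are
 Proposition~\ref{prop-prim} and Corollary~\ref{cor-socle}.
\end{proof}

In the orthogonal case the smallest positive dimension is $d_0$, and
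there is a second space of that dimension.  We write $G'$ for its
automorphism group.

\begin{theorem}\label{thm-orth}
 Suppose that $p\nmid q$, and that $\CV$ is orthogonal.  Put
 \[ X'=\{c_{d_0}^i\in E^0(BG')\mid 0\leq i<h\}. \]
 Then $X$ freely generates a polynomial subalgebra of $R$, over which
 $R$ is a free module on the $2^h$ squarefree $\times$-monomials in
 $X'$.  The ideal of relations among the elements of $X\cup X'$ is
 generated by $h$ relations of degree $2d_0$.  Moreover
 $\bR=R/\mxi R$, and parts (c), (d) and (e) of Theorem~\ref{thm-main}
 remain true.
\end{theorem}
\begin{proof}
 The basis is given by Propositions~\ref{prop-orth-odd}
 and~\ref{prop-orth-two}, and the relations by
 Corollary~\ref{cor-relations}.  The last sentence is covered by
 Proposition~\ref{prop-free}, Corollary~\ref{cor-socle} and
 Section~\ref{sec-indec}.
\end{proof}

Neither hypothesis of Theorem~\ref{thm-main} can be dropped.

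\begin{theorem}\label{thm-iff}
 For arbitrary $p$ and $q$, the following are equivalent: $R$ is
 polynomial over $E^0$; $\bR$ is polynomial over $K^0$; $p\nmid q$ and
 $\CV$ is not orthogonal.
\end{theorem}
\begin{proof}
 Combine Theorem~\ref{thm-main} with Propositions~\ref{prop-not-orth}
 and~\ref{prop-defining}.
\end{proof}

\begin{example}\label{eg-GL}
 In the linear case, let $m$ be the multiplicative order of $q$ modulo
 $p$ (or modulo $4$, if $p=2$), and put $r=v_p(q^m-1)$.  The nonzero
 values of $N$ are
 \begin{align*}
  N(1) &= p^{n\,v_p(q-1)}, \\
  N(m) &= (p^{nr}-N(1))/m && \text{if } m>1, \\
  N(mp^k) &= (p^{n(r+k)}-p^{n(r+k-1)})/(mp^k) && \text{for } k>0.
 \end{align*}
 The ring of indecomposables is regular in all degrees $mp^k$ with
 $k>0$.  In degree $m>1$ it is regular exactly when $r=1$.  Thus
 regularity fails in degree $2$ whenever $p=2$ and $q=3\pmod 4$,
 although $R$ is still polynomial.  In degree $1$ it is regular exactly
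 when $p\nmid q-1$.  (The regularity statement in \cite{HMS} should
 accordingly be read with $k>0$, as it is in Section~10 there.)
\end{example}

We comment briefly on the method.
\begin{itemize}
 \item In \cite{HMS}, polynomiality comes from a complete analysis of
  the Atiyah--Hirzebruch spectral sequence, and the socle is found
  afterwards.  We argue in the opposite order.  A product formula for
  torsion points of the formal group identifies the socle, and
  polynomiality follows by looking at leading terms.  Neither Tanabe's
  presentation nor the ordinary homology of the groups is needed for
  this.
 \item The same formula gives the exact scalar relating
  $c_d^{\bN(d)-1}$ to the standard socle generator $\tr_1^{G_d}(1)$.
 \item For orthogonal groups at $p=2$, the leading term argument
  accounts for only part of $R$.  We obtain the rest by comparing a Gram
  determinant with its symplectic counterpart.
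\end{itemize}

\subsection{Outline of the paper}

\begin{itemize}
 \item Section~\ref{sec-groups} collects the group theory that we need.
 \item Sections~\ref{sec-morava} and~\ref{sec-hkr} recall duality, Chern
  classes and generalised characters.
 \item Section~\ref{sec-socle} proves the product formula and identifies
  the socles.
 \item Section~\ref{sec-poly} proves that $X$ is algebraically
  independent, and that it generates $R$ outside the orthogonal case.
 \item Section~\ref{sec-orth} treats the orthogonal groups.
 \item Section~\ref{sec-indec} describes the indecomposables and
  primitives.
 \item Section~\ref{sec-fail} shows that $R$ is not polynomial in the
  remaining cases.
 \item Appendix~\ref{apx-index} lists the main notation.
\end{itemize}

\subsection{Related work}

The mod $p$ homology of these groups, for $p\nmid q$, was computed by
Quillen~\cite{Qu} in the linear case and by Fiedorowicz and
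Priddy~\cite{FP} in the other cases.  Tanabe~\cite{Ta} studied the
periodic cohomology of Chevalley groups.  His work presents
$E^0(BGL_d(q))$ as a quotient of a power series ring on Chern classes,
and Theorem~\ref{thm-main}(f) selects a basis for that quotient.  The
range $d\leq p$ was analysed in Marsh's thesis~\cite{Ma}, which is one
of the sources of~\cite{HMS}.  Broto, M{\o}ller and Oliver~\cite{BMO}
have shown that many finite groups of Lie type are $p$-locally
equivalent.  For example, the substitution $q\mapsto-q$ relates unitary
groups to linear ones.  We will not use these equivalences.

The model for results of this kind is Strickland's theorem on symmetric
groups~\cite{St98}.  Stapleton~\cite{Sta} has recently given a short
deduction of the freeness part of that theorem from polynomiality in
Morava $K$-homology.  From \cite{HMS} we take the form of the main
statement, the count of generators by Galois orbits, the use of duality
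to relate primitives to indecomposables, and the proof of regularity
from the constant term of $g_d$.  The leading terms in
Section~\ref{sec-poly} match the $E^\infty$ page found there.

\section{Classical groups and groupoids}\label{sec-groups}

\begin{convention}
 We assume that $p\nmid q$ everywhere except in Section~\ref{sec-fail}.
 We fix an embedding $\bF^\times\to\C^\times$, and use it to identify
 $\Phi$ with the group of continuous homomorphisms
 $\Z_p^n\to\bF^\times$.  We write $\Phi[k]$ for the kernel of
 multiplication by $k$, and we choose a point $a_j\in\Om_j$ for each $j$.
\end{convention}

The size of an orbit of order $p^s$ is the order of the image of
$\Gamma$ in $(\Z/p^s)^\times$.  This is nondecreasing in $s$, and it is
unbounded because $\Gamma$ is infinite.  In the symplectic and
orthogonal cases, every orbit that is not real has even size.  It
follows that $d_j$ depends only on the order of $\Om_j$, that
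$d_0\leq d_1\leq\dotsb$, and that $\bN(d)$ is finite.

\begin{definition}
 A \emph{representation} is an object $V\in\CV$ together with a
 continuous homomorphism $\Z_p^n\to\Aut(V)$.  Its \emph{weights} are the
 $\dim(V)$ elements of $\Phi$, counted with multiplicity, that occur in
 $\bF\otimes_FV$.  Isomorphisms of representations are required to
 preserve the form, if there is one.
\end{definition}

The next result is classical.

\begin{proposition}\label{prop-reps}
 Every representation $W$ has a canonical splitting
 $W=\bigoplus_jW^{(j)}$, where the weights of $W^{(j)}$ are the elements
 of $\Om_j$, all with the same multiplicity.  The number
 $\mu_j(W)=\dim(W^{(j)})/d_j$ is an integer, and
 $\Aut(W)=\prod_j\Aut(W^{(j)})$.
 \begin{itemize}
  \item[(a)] Suppose that $\Om_j$ is not real.  Then there is a
   representation $S_j$ of dimension $d_j$ such that $W^{(j)}$ is always
   a sum of $\mu=\mu_j(W)$ copies of $S_j$.  The group $\Aut(W^{(j)})$
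   is a general linear or unitary group of degree $\mu$ over a finite
   field.  In particular, $\Aut(S_j)$ is cyclic.
  \item[(b)] Suppose in addition that $\CV$ is symplectic or orthogonal,
   and put $d=d_j$.  There is a unique sign $\eta$ with
   $q^{d/2}a_j=\eta a_j$.  The group in (a) is $GL_\mu(q^{d/2})$ if
   $\eta=+$, and $U_\mu(q^{d/2})$ if $\eta=-$.  In the orthogonal case,
   the space underlying $S_j$ is the one with isometry group
   $O_d^\eta(q)$.
  \item[(c)] If $\Om_j$ is real, then $W^{(j)}$ is an arbitrary object
   of $\CV$, on which $\Z_p^n$ acts by the scalars $\pm 1$ according to
   the character $a_j$.
 \end{itemize}
\end{proposition}
\begin{proof}
 The image of $\Z_p^n$ is a finite abelian $p$-group, so it is
 diagonalisable over $\bF$.  The weights are permuted by multiplication
 by $|F|$.  An invariant bilinear form pairs the weight $a$ with $-a$,
 and an invariant hermitian form pairs the Galois orbit of $a$ with that
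 of $-qa$.  This gives the splitting, and (c) is clear.

 The characters in $\Om_j$ have a common kernel, so the action on
 $W^{(j)}$ factors through a cyclic group.  Claims (a) and (b) are
 therefore part of the description of semisimple conjugacy classes and
 their centralisers, for which we refer to Wall~\cite{Wa}.  Explicitly,
 $W^{(j)}$ is a vector space over a finite extension of $F$ in the
 linear case.  In the other cases it is either the hyperbolic space on
 such a vector space, or a hermitian space over such an extension.  All
 of these are classified by their dimension.
\end{proof}

In the orthogonal case, $\CV_d$ has two isomorphism classes when $d$ is
a positive multiple of $d_0$, and is empty for all other $d>0$.  In the
other cases $\CV_d$ has at most one isomorphism class.

\begin{definition}\label{defn-Gd}
 For $N(d)>0$ we choose $V_d\in\CV_d$ and put $G_d=\Aut(V_d)$.  The
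 choice only matters in the orthogonal case.  There, all orbits with
 $d_j=d$ that are not real have the same sign $\eta$, because
 $q^{d/2}-1$ and $q^{d/2}+1$ have no common divisor larger than $2$.  If
 there are any such orbits, we take $V_d$ to have this sign.  If not,
 then $d=d_0$ and we take either space.  We let $V'$ be the space of
 dimension $d_0$ that is not isomorphic to $V_{d_0}$, and put
 $G'=\Aut(V')$.

 For real $\Om_j$, we let $S_j$ be $V_{d_0}$ with the scalar action given
 by $a_j$.  In the orthogonal case we define $S'_j$ in the same way,
 using $V'$.
\end{definition}

Thus $S_j$ always has underlying space $V_{d_j}$.  By Witt cancellation,
each quadratic space in $\CV$ is uniquely a sum of some copies of
$V_{d_0}$ and at most one copy of $V'$.  This gives the following.

\begin{corollary}\label{cor-count}
 Up to isomorphism, every representation is uniquely a sum of copies of
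 the $S_j$, together with (in the orthogonal case) at most one copy of
 each of $S'_0,\dotsc,S'_{h-1}$. \qed
\end{corollary}

\begin{lemma}\label{lem-last}
 Suppose that $N(d)>0$, put $l=\bN(d)-1$, and let $p^s$ be the order of
 $\Om_l$.  Then
 \begin{itemize}
  \item[(a)] $\Om_0\cup\dotsb\cup\Om_l=\Phi[p^s]$;
  \item[(b)] if $l>0$ then $d=|\Om_l|$;
  \item[(c)] $v_p|\Aut(S_l)|=s$.
 \end{itemize}
\end{lemma}
\begin{proof}
 Note that $l$ is the last index with $d_l=d$.  Claim (a) follows,
 because $d_j$ depends only on the order of $\Om_j$.  If (b) failed,
 then $\Om_l$ would be real and nonzero, with $p=2$ and $d=2$.  But
 $q=\pm1\pmod 4$, so the orbits of order $4$ would also have $d_j=2$,
 contradicting the choice of $l$.

 For (c), observe that $G_d$ has no element of order $p^{s+1}$.  Such an
 element would give a representation of dimension $d$ with a weight of
 order $p^{s+1}$, and hence an index $j>l$ with $d_j\leq d$.  This
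 settles the case $s=0$.  If $s>0$ then (b) shows that either $\Om_l$ is
 not real or $d=1$, so $\Aut(S_l)$ is a cyclic subgroup of $G_d$.  It
 contains the image of $\Z_p^n$, which has order $p^s$, so (c) follows.
\end{proof}

\begin{theorem}[Weir~\cite{We}, Carter--Fong~\cite{CF}]\label{thm-sylow}
 For $V\in\CV$, a Sylow $p$-subgroup of $\Aut(V)$ is a direct product of
 groups of the form $B\wr C_p\wr\dotsb\wr C_p$.  Here $B$ is cyclic or,
 if $p=2$, possibly dihedral, semidihedral or generalised quaternion.
\end{theorem}

For odd $p$ this can be read off from the order formulae, in any
characteristic.  Indeed, if $k$ is the largest number of copies of
$V_{d_1}$ that split off from $V$, then $\Aut(S_1)\wr\Sigma_k$ has index
prime to $p$ in $\Aut(V)$.

\section{\texorpdfstring{Morava $E$-theory and $K$-theory}
 {Morava E-theory and K-theory}}\label{sec-morava}

\begin{definition}\label{defn-E}
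 We take $E$ to be the Lubin--Tate theory of the Honda formal group of
 height $n$ over $\F_p$.  Thus $E^0=\Z_p[\![u_1,\dotsc,u_{n-1}]\!]$ and
 $K^0=E^0/\mxi=\F_p$.  We use a coordinate with
 $[p](t)=t^{p^n}\pmod{\mxi}$.
\end{definition}

This normalisation affects only the values of the units in
Sections~\ref{sec-hkr} and~\ref{sec-socle}.  The proofs of the theorems
in the introduction apply to any other form of $E$.

\begin{proposition}\label{prop-free}
 Let $G=\Aut(V)$ with $V\in\CV$.  Then $E^1(BG)=0$, the module $E^0(BG)$
 is free of finite rank, and $K^0(BG)=E^0(BG)/\mxi E^0(BG)$.
\end{proposition}
\begin{proof}
 A finite group is called good if its Morava $K$-theory is spanned by
 transfers of Euler classes of complex representations.  By
 \cite[Proposition 7.2 and Theorem 7.3]{HKR}, abelian groups are good,
 goodness is preserved by direct products and by $B\mapsto B\wr C_p$,
 and a group with a good Sylow $p$-subgroup is good.  The dihedral,
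 semidihedral and generalised quaternion $2$-groups are also
 good~\cite{TY,Sc}.  Theorem~\ref{thm-sylow} therefore gives
 $K^1(BG)=0$.  This implies the stated properties, by
 \cite[Section 8]{HS}.
\end{proof}

The ring $K^0(BG)$ is finite and local.  Its maximal ideal is the kernel
of the restriction $\varepsilon\colon K^0(BG)\to\F_p$ to the trivial
subgroup.

\begin{theorem}[Strickland~\cite{St00}]\label{thm-duality}
 For every finite group $G$, the $K$-localisation of $\Sigma^\infty BG_+$
 is self-dual, in such a way that transfers are dual to the maps induced
 by inclusions.  The duality is given by a pairing $\ip{f,g}=\int_Gfg$,
 where the linear maps $\int_G\colon E^0(BG)\to E^0$ satisfy
 \[ \int_11=1,\qquad \int_G\tr_H^G(f)=\int_Hf,\qquad
    \int_{G\times H}f\otimes g=\int_Gf\cdot\int_Hg.
 \]
 If $E^*(BG)$ is free and even, then this pairing on $E^0(BG)$ is
 perfect.
\end{theorem}

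Together with Frobenius reciprocity, this gives
\begin{equation}\label{eq-adjoint}
 \ip{f\times g,\,k}=\ip{f\otimes g,\,\res(k)},
\end{equation}
where $\res$ is restriction from $\Aut(U\oplus V)$ to
$\Aut(U)\times\Aut(V)$.

\begin{definition}\label{defn-chern}
 Let $V\in\CV_d$ and $G=\Aut(V)$.  Send each element of $G$ to the sum
 of the images in $\C^\times$ of its eigenvalues on $V$.  By Green's
 theorem~\cite{Gr} this function is a virtual character, so it has Chern
 classes $c_i\in E^0(BG)$.  On a Sylow $p$-subgroup it is the character
 of an actual representation of degree $d$.  Restriction to that
 subgroup is injective in $E$-theory, so $c_i=0$ for $i>d$.

 We regard $c_i$ as the $i$'th elementary symmetric function of formal
 \emph{Chern roots} $x_1,\dotsc,x_d$.  (The convention in \cite{HMS}
 differs by $(-1)^i$.)  Any symmetric polynomial in the roots then gives
 an element of $E^0(BG)$, and $\varepsilon$ takes its reduction to its
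 constant term.  On restriction to $\Aut(U)\times\Aut(V)$, the roots for
 $U\oplus V$ become those for $U$ together with those for $V$.
\end{definition}

\section{Generalised character theory}\label{sec-hkr}

\begin{definition}\label{defn-D}
 Let $L$ be an algebraic closure of the field of fractions of $E^0$, and
 let $D$ be the integral closure of $E^0$ in $L$.  As $E^0$ is complete,
 $D$ is a local ring; let $\nxi$ be its maximal ideal.  The roots in
 $\nxi$ of the series $[p^s](t)$, for $s\geq 0$, form a group under the
 formal sum.  We fix an isomorphism $a\mapsto x(a)$ from $\Phi$ to this
 group.
\end{definition}

The first assertion below is \cite[Theorem C]{HKR}, and the formula for
the integral is from~\cite{St00}.  See also \cite[Section 9]{HMS}.

\begin{theorem}\label{thm-hkr}
 Let $G=\Aut(V)$ with $V\in\CV$.  Then $L\otimes_{E^0}E^0(BG)$ is
 naturally isomorphic to the ring of $L$-valued functions on the set of
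 isomorphism classes of representations $W$ with underlying space $V$.
 A symmetric polynomial in the Chern roots is evaluated at $W$ by
 substituting the elements $x(a)$, where $a$ runs over the weights of
 $W$.  Moreover,
 \[ \int_Gf=\sum_W\frac{f(W)}{|\Aut(W)|}. \]
\end{theorem}

Since $E^0(BG)$ is a finite local $E^0$-algebra, each $f\in E^0(BG)$ has
\begin{equation}\label{eq-congruence}
 f(W)\in D \qquad\text{and}\qquad f(W)=\varepsilon(f)\pmod{\nxi}.
\end{equation}

\begin{definition}\label{defn-bracket}
 We write $[W]\in L\otimes R$ for the function with value $|\Aut(W)|$ at
 $W$ and value $0$ on all other isomorphism classes.
\end{definition}

These elements form an orthogonal basis of $L\otimes R$, and we have
$\ip{[W],f}=f(W)$.  It follows from~\eqref{eq-adjoint} that
$[W]\times[W']=[W\oplus W']$.

For $y,z\in L$ we write $y\approx z$ if $y\in(1+\nxi)z$.

\begin{lemma}\label{lem-torsion}
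 For $a,b\in\Phi$ and $\gamma\in\Z_p^\times$ and $v\geq 0$ we have
 \begin{itemize}
  \item[(a)] $x(a)-x(b)\approx x(a-b)$ and
   $x(\gamma a)\approx\gamma\,x(a)$;
  \item[(b)] $\prod_{b\in\Phi[p^v]}x(a-b)\approx x(p^va)$;
  \item[(c)] $\prod_{0\neq b\in\Phi[p^v]}x(b)\approx p^v$.
 \end{itemize}
\end{lemma}
\begin{proof}
 The formal difference of $t$ and $t'$ is $t-t'$ times a series with
 constant term $1$, and $[\gamma](t)$ is $\gamma t$ times such a series.
 This gives (a).  By Weierstrass preparation we have
 \[ [p^v](t)=U(t)\prod_{b\in\Phi[p^v]}(t-x(b)), \]
 where $U(t)=1\pmod{\mxi}$ by our choice of coordinate.  For (b), put
 $t=x(a)$ and use (a).  For (c), compare the coefficients of $t$ and use
 $-x(b)\approx x(-b)$.
\end{proof}

\section{Socles}\label{sec-socle}

\begin{definition}\label{defn-rho}
 For $V\in\CV_d$ and $j\geq 0$, we put
 \[ \rho_j=\prod_{k=1}^d(x_k-x(a_j))\in D\otimes E^0(B\Aut(V)). \]
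 Thus $\rho_j=c_d\pmod{\nxi}$, and $\rho_j(W)=0$ if and only if
 $W^{(j)}\neq 0$.
\end{definition}

For the rest of this section we fix $d$ with $N(d)>0$, and take $l$ and
$s$ as in Lemma~\ref{lem-last}.  Choose a subset $T\subset\Gamma$ that
contains $1$ and maps bijectively to the image of $\Gamma$ in
$(\Z/p^s)^\times$.  The following product formula is the main
calculation of the paper.

\begin{proposition}\label{prop-product}
 We have
 \[ \prod_{i<l}\;\prod_{b\in\Om_l}(x(b)-x(a_i)) \;\approx\;
     p^s\,\Bigl(\prod_{\gamma\in T}\gamma\Bigr)^{l}
     \prod_{1\neq\gamma\in T}\frac{p^{v_p(1-\gamma)}}{1-\gamma}.
 \]
 In particular, the left hand side is $p^s$ times a unit of $D$.
\end{proposition}
\begin{proof}
 Put $a=a_l$ and $Y=\Phi[p^s]\setminus\Om_l=\bigcup_{i<l}\Om_i$.  The
 map $\gamma\mapsto\gamma a$ is a bijection $T\to\Om_l$, and
 Lemma~\ref{lem-torsion}(a) gives
 \[ x(\gamma a)-x(a_i)\approx\gamma\,x(a-\gamma^{-1}a_i). \]
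 As $i$ and $\gamma$ vary, $\gamma^{-1}a_i$ takes each value $b\in Y$ as
 many times as there are elements of $T$ that fix $b$.  The left hand
 side of our formula is therefore $\approx$-equivalent to
 \[ \Bigl(\prod_{\gamma\in T}\gamma\Bigr)^l\prod_{\gamma\in T}\Pi_\gamma,
    \qquad\text{where}\qquad
    \Pi_\gamma=\prod_{b\in Y,\;\gamma b=b}x(a-b).
 \]
 Suppose that $\gamma\neq 1$, and put $v=v_p(1-\gamma)$, so $v<s$.  The
 fixed set of $\gamma$ is $\Phi[p^v]$, which is contained in $Y$.  Parts
 (b) and (a) of Lemma~\ref{lem-torsion} give
 \[ \Pi_\gamma\approx x(p^va)\approx\frac{p^v}{1-\gamma}\,x(a-\gamma a).
 \]
 The factors $\Pi_\gamma$ with $\gamma\neq1$ thus supply $x(a-b)$ once
 for each $b\in\Om_l\setminus\{a\}$, and $\Pi_1$ supplies it once for
 each $b\in Y$.  The product of $x(a-b)$ over all
 $b\in\Phi[p^s]\setminus\{a\}$ is $\approx p^s$, by
 Lemma~\ref{lem-torsion}(c).
\end{proof}

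\begin{proposition}\label{prop-point}
 There is a unit $\theta_d\in D^\times$ such that
 $\rho_0\rho_1\dotsb\rho_{l-1}=\theta_d\,[S_l]$ in
 $L\otimes E^0(BG_d)$.
\end{proposition}
\begin{proof}
 Let $\tau$ be the left hand side, and let $W$ be a representation on
 $V_d$ with $\tau(W)\neq0$.  Then $W^{(j)}=0$ for $j<l$.  We also have
 $W^{(j)}=0$ for $j>l$, since then $d_j>d$.  Hence $W\simeq S_l$, and so
 $\tau=\theta_d[S_l]$ with $\theta_d=\tau(S_l)/|\Aut(S_l)|$.

 The numerator is the product in Proposition~\ref{prop-product}.  For
 $l>0$ this follows from Lemma~\ref{lem-last}(b), and for $l=0$ both are
 empty products.  The denominator is also $p^s$ times a unit, by
 Lemma~\ref{lem-last}(c).
\end{proof}

\begin{corollary}\label{cor-socle}
 The residue $\bar\theta_d$ of $\theta_d$ lies in $\F_p^\times$, and
 \[ \ip{c_d^l,f}=\bar\theta_d\,\varepsilon(f)
    \qquad\text{for all } f\in K^0(BG_d).
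 \]
 Hence $c_d^l=\bar\theta_d\tr_1^{G_d}(1)$ in $K^0(BG_d)$, and this
 element generates the socle.
\end{corollary}
\begin{proof}
 For $f\in E^0(BG_d)$, the proposition gives
 $\ip{\rho_0\dotsb\rho_{l-1},f}=\theta_df(S_l)$.  Reduce this modulo
 $\nxi$, using~\eqref{eq-congruence}, to get the displayed formula.  The
 case $f=1$ shows that $\bar\theta_d\in\F_p$.  We also have
 $\ip{\tr_1^{G_d}(1),f}=\varepsilon(f)$, so the second formula holds
 because the pairing is perfect.  For the same reason, the socle is the
 orthogonal complement of $\ker(\varepsilon)$, which is the line spanned
 by $\tr_1^{G_d}(1)$.
\end{proof}

\begin{corollary}\label{cor-constant}
 In the linear case, let $|G_d|_{p'}$ be the part of $|G_d|$ that is
 prime to $p$.  Then in $K^0(BG_d)$ we have
 \[ \tr_1^{G_d}(1)=(-1)^{(d-1)l}\,|G_d|_{p'}\,c_d^l. \]
\end{corollary}
\begin{proof}
 We can take $T=\{1,q,\dotsc,q^{d-1}\}$, and we have
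 $|\Aut(S_l)|=q^d-1$.  Put $k=d(d-1)/2$, so that
 $|G_d|=q^k\prod_{i=1}^d(q^i-1)$.  Proposition~\ref{prop-product} gives
 $\bar\theta_d=(-1)^{d-1}q^{k(l+1)}/|G_d|_{p'}$.  Modulo $p^s$, the
 number $q^k$ is the product of all elements of a cyclic group of order
 $d$.  It follows that $q^k=(-1)^{d-1}\pmod p$, which gives the claim.
\end{proof}

\begin{remark}
 Under the hypotheses of Theorem~\ref{thm-hms}, it is shown in
 \cite[Section 11]{HMS} that $\tr_1^{G_d}(1)=(\mathrm{fix}-1)^d$ in
 $K^0(BG_d)$, for a certain cannibalistic class $\mathrm{fix}$.  The
 authors note that they have only an indirect proof that this is a unit
 multiple of $c_d^l$.  Corollary~\ref{cor-constant} proves this by a
 calculation with characters, and determines the unit.
\end{remark}

\section{Polynomial generators}\label{sec-poly}

\begin{definition}\label{defn-y}
 For $j\geq 0$, put $d=d_j$ and $l=\bN(d)-1$, and define
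 $y_j=c_d^{\,l-j}\in E^0(BG_d)$.  Then $X=\{y_0,y_1,\dotsc\}$.  For a
 finitely supported sequence $\mu$ of natural numbers, we write $y^\mu$
 for the $\times$-product in which $y_j$ occurs $\mu_j$ times.
\end{definition}

\begin{definition}\label{defn-pi}
 Let $\alpha=(\alpha_0,\alpha_1,\dotsc)$ be a sequence of natural
 numbers with sum $d$.  We write $\sigma_\alpha\in E^0(B\CV_d)$ for the
 monomial symmetric function of the Chern roots in which $\alpha_i$
 roots have exponent $i$.  Equivalently, if $b_0,b_1,\dotsc$ are
 indeterminates and $b^\alpha=\prod_ib_i^{\alpha_i}$, then
 \[ \prod_{k=1}^d\Bigl(\sum_{i\geq0}b_ix_k^i\Bigr)
     =\sum_\alpha\sigma_\alpha b^\alpha.
 \]
 The Chern classes are nilpotent in $K^0(B\CV_d)$, so only finitely many
 of the $\sigma_\alpha$ are nonzero there.  We can thus define
 $\pi\colon\bR\to\F_p[b_0,b_1,\dotsc]$ by
 \[ \pi(f)=\sum_\alpha\ip{f,\sigma_\alpha}\,b^\alpha
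    \qquad\text{for } f\in K^0(B\CV_d).
 \]
\end{definition}

\begin{lemma}\label{lem-pi}
 The map $\pi$ is a homomorphism of graded rings, and
 \[ \pi(y_j)=\bar\theta_{d_j}\,b_j^{d_j}\pmod{b_0,\dotsc,b_{j-1}}. \]
\end{lemma}
\begin{proof}
 The series $\sum_\alpha\sigma_\alpha b^\alpha$ for $U\oplus V$
 restricts to the tensor product of the series for $U$ and $V$.  Thus
 $\pi(f\times g)=\pi(f)\pi(g)$ by~\eqref{eq-adjoint}.

 Now let $d$ and $l$ be as in Definition~\ref{defn-y}, and suppose that
 $\alpha_i=0$ for all $i<j$.  Then $\sigma_\alpha=c_d^j\sigma_\beta$,
 where $\beta_i=\alpha_{i+j}$.  Corollary~\ref{cor-socle} gives
 \[ \ip{y_j,\sigma_\alpha}=\ip{c_d^l,\sigma_\beta}
     =\bar\theta_d\,\varepsilon(\sigma_\beta).
 \]
 This is $\bar\theta_d$ if $b^\alpha=b_j^d$, and is zero otherwise.
\end{proof}

\begin{proposition}\label{prop-independent}
 Put $\alpha(\mu)=(d_0\mu_0,d_1\mu_1,\dotsc)$.  Let $\lambda$ and $\mu$
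 run over the sequences for which $\alpha(\lambda)$ and $\alpha(\mu)$
 have sum $d$.  Then the square matrix with entries
 $\ip{y^\mu,\sigma_{\alpha(\lambda)}}$ is invertible modulo $\mxi$.  In
 particular, the elements $\pi(y_j)$ are algebraically independent over
 $\F_p$.
\end{proposition}
\begin{proof}
 For distinct monomials of the same degree, write
 $b^\alpha\succ b^\beta$ if $\alpha_i<\beta_i$ at the first index $i$
 where the sequences differ.  This is a total order in each degree, and
 it is compatible with multiplication.  Any monomial of degree $d_j$
 that involves one of $b_0,\dotsc,b_{j-1}$ is smaller than $b_j^{d_j}$.
 By Lemma~\ref{lem-pi}, the largest monomial in $\pi(y_j)$ is therefore
 $b_j^{d_j}$, and the largest one in $\pi(y^\mu)$ is $b^{\alpha(\mu)}$.
 Modulo $\mxi$, our matrix entry is the coefficient of
 $b^{\alpha(\lambda)}$ in $\pi(y^\mu)$.  The reduced matrix is thus
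 triangular, with nonzero diagonal entries.
\end{proof}

\begin{corollary}\label{cor-poly}
 Suppose that $\CV$ is linear, unitary or symplectic.  Then the elements
 $y^\mu$ form a basis for $R$ over $E^0$, and for $\bR=R/\mxi R$ over
 $\F_p$.  The same is true of the elements $\sigma_{\alpha(\mu)}$.
\end{corollary}
\begin{proof}
 By the proposition, both families are linearly independent modulo
 $\mxi$.  By Corollary~\ref{cor-count}, the number of members of degree
 $d$ in either family is the number of isomorphism classes of
 representations of dimension $d$.  By Theorem~\ref{thm-hkr}, this is
 the rank of the free module $E^0(B\CV_d)$.  The families are therefore
 bases modulo $\mxi$, and Nakayama's Lemma completes the proof.
\end{proof}

\section{Orthogonal groups}\label{sec-orth}

\begin{definition}\label{defn-yW}
 In the orthogonal case, put $y'_j=c_{d_0}^{\,h-1-j}\in E^0(BG')$ for
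 $j<h$, so that $X'=\{y'_0,\dotsc,y'_{h-1}\}$.  Given a representation
 $W$, decompose it as in Corollary~\ref{cor-count}.  We write $y^W$ for
 the $\times$-product with a factor $y_j$ for each summand $S_j$ and a
 factor $y'_j$ for each summand $S'_j$.  We use the same notation in the
 symplectic case, where there are no primed factors.
\end{definition}

We must prove that the elements $y^W$ form a basis for $R$.  There are
the right number of them in each degree, so it is enough to show that
they are linearly independent in $\bR$.

\begin{proposition}\label{prop-orth-odd}
 If $p$ is odd, then the elements $y^W$ form a basis for $R$.
\end{proposition}
\begin{proof}
 Here $h=1$.  By Definition~\ref{defn-Gd}, the only representation on
 $V'$ is the trivial one, so $|G'|$ is prime to $p$.  It follows that
 $\pi(y'_0)=|G'|^{-1}b_0^{d_0}$.  By Lemma~\ref{lem-pi}, this is
 $\zeta\pi(y_0)$ for some $\zeta\in\F_p^\times$.  Let $A\leq\bR$ be the
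 subring generated by $X$.  Proposition~\ref{prop-independent} shows
 that $A$ is polynomial and that $\pi$ is injective on $A$.

 Suppose that $f+y'_0\times g=0$ with $f,g\in A$.  We need to show that
 $f=g=0$.  The ring $\bR$ is graded by the monoid of isomorphism classes
 in $\CV$, and all our generators are homogeneous.  This monoid has
 cancellation, by Witt's theorem.  We may therefore assume that $g$ has
 degree $V$ and $f$ has degree $V'\oplus V$, for some $V$.  The element
 $f+\zeta y_0\times g$ lies in $A\cap\ker(\pi)=0$.  Its two terms have
 the distinct degrees $V'\oplus V$ and $V_{d_0}\oplus V$, so both
 vanish.  As $A$ is a domain, we get $f=g=0$.
\end{proof}

Now let $p=2$, so that $q$ is odd and $h=2^n$.  We consider the
symplectic and orthogonal groupoids over $\F_q$ side by side.  They have
the same group $\Gamma$, and we use the same orbits $\Om_j$ and points
$a_j$ for both.  We first replace our generators by elements whose
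characters are triangular.

\begin{definition}\label{defn-z}
 For $j\geq0$, put $d=d_j$ and $l=\bN(d)-1$, and define
 \[ z_j=\rho_{j+1}\dotsb\rho_l\in D\otimes E^0(BG_d), \qquad
    \kappa_j=\frac{z_j(S_j)}{|\Aut(S_j)|}\in L^\times.
 \]
 In the orthogonal case, for $j<h$ we also put
 $z'_j=\rho_{j+1}\dotsb\rho_{h-1}\in D\otimes E^0(BG')$.  We define
 $z^W$ by analogy with $y^W$, so that $z^W=y^W\pmod{\nxi}$.  Let
 $\Delta_d$ be the determinant of the matrix $\ip{z^W,z^{W'}}$, indexed
 by the isomorphism classes of representations of dimension $d$.
\end{definition}

As the pairing is perfect and $D$ is local, the elements $y^W$ of degree
$d$ form a basis if and only if $\Delta_d\in D^\times$.

Write $W'<W$ if the sequences $\mu_*(W')$ and $\mu_*(W)$ are different,
and $\mu_j(W')<\mu_j(W)$ at the last index where they differ.

\begin{lemma}\label{lem-gram}
 The element $z^W$ is $\prod_j\kappa_j^{\mu_j(W)}\cdot[W]$ plus an
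 $L$-linear combination of terms $[W']$ with $W'<W$.  Consequently,
 \[ \Delta_d=\prod_{\dim(W)=d}
     \Bigl(|\Aut(W)|\prod_j\kappa_j^{2\mu_j(W)}\Bigr).
 \]
\end{lemma}
\begin{proof}
 Let $W$ be a representation on $V_{d_j}$ with $z_j(W)\neq0$.  Then
 $W^{(i)}=0$ for $j<i\leq l$, and also for $i>l$ by dimension.  If
 $W^{(j)}\neq0$ then $W\simeq S_j$.  Thus $z_j$ is $\kappa_j[S_j]$ plus
 terms that involve only the orbits $\Om_i$ with $i<j$.  Similarly,
 $z'_j$ is $\kappa_j[S'_j]$ plus such terms.  The coefficient is the
 same because $S_j$ and $S'_j$ are lines with the same weight and the
 same automorphism group.  The first claim follows by multiplying out.
 The second then follows because the elements $[W]$ are orthogonal, with
 $\ip{[W],[W]}=|\Aut(W)|$.
\end{proof}

Let $\nu$ be the projection from $L^\times$ to the group
$L^\times/D^\times$, which we write additively.

\begin{lemma}\label{lem-kappa}
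 For $j<h$, let $k_j$ be the value of $\nu(\kappa_j)$ in the orthogonal
 case.  Then $2\sum_{j<h}k_j=-h\,\nu(2)$, and the value of
 $\nu(\kappa_j)$ in the symplectic case is $2k_j$.
\end{lemma}
\begin{proof}
 By definition, $k_j=\sum_{j<i<h}\nu(x(a_j-a_i))-\nu(2)$.  For each
 $j<h$, Lemma~\ref{lem-torsion}(c) shows that the sum of
 $\nu(x(a_j-a_i))$ over all $i<h$ with $i\neq j$ is $\nu(2)$.  Thus
 $2\sum_jk_j=h\nu(2)-2h\nu(2)$, as claimed.

 In the symplectic case, $S_j$ has the weight $a_j$ twice, so
 \[ \nu(\kappa_j)=2\sum_{j<i\leq l}\nu(x(a_j-a_i))-\nu|Sp_2(q)|, \]
 where $l=\bN(2)-1$.  The orbits $\Om_0,\dotsc,\Om_l$ fill $\Phi[2^s]$,
 where $s$ is the largest integer with $q=\pm1\pmod{2^s}$.  We have
 $v_2(q^2-1)=s+1$, so $\nu|Sp_2(q)|=(s+1)\nu(2)$.  For $h\leq i\leq l$
 we have $\Om_i=\{\pm a_i\}$, and $\nu(x(a_j-a_i))=\nu(x(a_j+a_i))$
 because $a_j=-a_j$.  These values of $i$ therefore contribute
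 \[ \sum_{b\in\Phi[2^s]\setminus\Phi[2]}\nu(x(a_j-b))=(s-1)\nu(2). \]
 The values $j<i<h$ contribute $2k_j+2\nu(2)$, so the total is $2k_j$.
\end{proof}

\begin{proposition}\label{prop-orth-two}
 If $p=2$ and $\CV$ is orthogonal, then the elements $y^W$ form a basis
 for $R$.
\end{proposition}
\begin{proof}
 For either groupoid, put
 \begin{gather*}
  \lambda(W)=\nu|\Aut(W)|+2\sum_j\mu_j(W)\nu(\kappa_j), \\
  P(t)=\sum_Wt^{\dim(W)},\qquad
  \Lambda(t)=\sum_W\lambda(W)t^{\dim(W)}=\sum_d\nu(\Delta_d)t^d.
 \end{gather*}
 The coefficients of $\Lambda$ lie in $L^\times/D^\times$, and such
 series form a module over $\Z[\![t]\!]$.  Corollary~\ref{cor-poly}
 tells us that $\Lambda=0$ in the symplectic case.  It will therefore
 suffice to show that $\Lambda/P$ is the same in the two cases.

 Define $P_j$ and $\Lambda_j$ by restricting the sums to representations
 with $W=W^{(j)}$.  The summands $W^{(j)}$ can be chosen independently,
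 and $\lambda(W)=\sum_j\lambda(W^{(j)})$, so
 \[ \Lambda/P=\sum_j\Lambda_j/P_j. \]
 For $j\geq h$, Proposition~\ref{prop-reps}(b) shows that the
 dimensions, weights and automorphism groups are the same in the two
 cases.  So is $\bN(d_j)$, and hence so are $\kappa_j$ and
 $\Lambda_j/P_j$.

 Now let $j<h$, and put $\Sigma(t)=\sum_{i>0}\nu(q^{2i}-1)t^{2i}$.
 Recall that for $k>0$ we have
 \begin{align*}
  |Sp_{2k}(q)| &= q^{k^2}\prod_{i=1}^k(q^{2i}-1), \qquad
  |O_{2k-1}(q)| = 2\,|Sp_{2k-2}(q)|, \\
  |O^+_{2k}(q)|\,|O^-_{2k}(q)| &=
    4q^{2k(k-1)}(q^{2k}-1)\prod_{i=1}^{k-1}(q^{2i}-1)^2.
 \end{align*}
 In the symplectic case we have $P_j=1/(1-t^2)$ and
 $\nu(\kappa_j)=2k_j$, so
 \[ \Lambda_j/P_j=\Sigma(t)+\frac{4t^2}{1-t^2}\,k_j. \]
 In the orthogonal case there are two spaces of each dimension $\mu>0$,
 so $P_j=(1+t)/(1-t)$.  In the sum of $\nu|\Aut(W)|$ over these two
 spaces, the term $\nu(2)$ occurs twice.  The term $\nu(q^{2i}-1)$
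 occurs once if $\mu=2i$, twice if $\mu>2i$, and not at all otherwise,
 so its coefficient in $\Lambda_j$ is $t^{2i}P_j$.  Thus
 \[ \Lambda_j=P_j\,\Sigma(t)+\frac{2t}{1-t}\,\nu(2)
      +\frac{4t}{(1-t)^2}\,k_j,
 \]
 and so
 \[ \Lambda_j/P_j=\Sigma(t)+\frac{2t}{1+t}\,\nu(2)
      +\frac{4t}{1-t^2}\,k_j.
 \]
 The orthogonal term minus the symplectic term is therefore
 $\frac{2t}{1+t}(\nu(2)+2k_j)$.  The sum of these differences over $j<h$
 is zero, by Lemma~\ref{lem-kappa}.
\end{proof}

\begin{corollary}\label{cor-relations}
 In the orthogonal case, for any $p$, the kernel of the surjection
 $E^0[X\cup X']\to R$ is generated by $h$ elements of degree $2d_0$.
\end{corollary}
\begin{proof}
 If $p$ is odd, then $R$ is free over $E^0[X]$ on $1$ and $y'_0$, so the
 kernel is generated by one monic quadratic in $y'_0$.

 Let $p=2$.  Counting monomials shows that the part of the kernel in
 degree $2$ is a free summand of rank $h$.  Let $R'$ be the quotient of
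 $E^0[X\cup X']$ by the ideal that it generates.  As $R$ is free, the
 map $R'\to R$ is a split surjection of modules.  By Nakayama's Lemma,
 it is enough to show that the elements $z^W$ span $D\otimes R'$.  Here
 we lift $z_j$ and $z'_j$ to $D[X\cup X']$ using the basis $y^W$.  The
 lifts are congruent to $y_j$ and $y'_j$ modulo $\nxi$, so they generate
 this algebra.

 We have $S'_j\oplus S'_j\simeq S_j\oplus S_j$.  By
 Lemma~\ref{lem-gram} and its proof, the element
 $z'_j\times z'_j-z_j\times z_j\in D\otimes R$ is a combination of basis
 elements $z^W$ with $W<S_j\oplus S_j$.  This relation has degree $2$,
 so it holds in $D\otimes R'$.  Apply it to a monomial with a repeated
 primed factor.  Each resulting term either has a smaller sequence of
 multiplicities, or has the same sequence and fewer primed factors.
 After finitely many steps we reach a combination of the $z^W$.
\end{proof}

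\section{Indecomposables and primitives}\label{sec-indec}

In this section $\CV$ can be any of the four groupoids.

\begin{definition}\label{defn-IJ}
 Let $G=\Aut(V)$ with $V\neq 0$.  Consider the subgroups
 $\Aut(U)\times\Aut(U')$, for splittings $V=U\oplus U'$ with both
 summands nonzero.  Let $J\leq E^0(BG)$ be the sum of the images of the
 transfers from these subgroups.  This is an ideal for the cup product,
 and we put $\Ind(E^0(BG))=E^0(BG)/J$.  Let $\Prim(E^0(BG))$ be the
 intersection of the kernels of the restrictions to the same subgroups.
 We make the same definitions for $K$.
\end{definition}

By~\eqref{eq-adjoint} and perfectness, we have
$\Prim(E^0(BG))=J^\perp$.  Similarly, $\Prim(K^0(BG))$ is the orthogonal
complement of the image of $J$ in $K^0(BG)$.

\begin{proposition}\label{prop-ind}
 If $N(d)=0$, then $\Ind$ and $\Prim$ vanish in degree $d$.  If
 $N(d)>0$, then the polynomial
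 \[ g_d(t)=\prod_{d_j=d}(t-c_d(S_j)) \]
 is a Weierstrass polynomial over $E^0$, and
 $\Ind(E^0(BG_d))=E^0[c_d]/g_d(c_d)$.
\end{proposition}
\begin{proof}
 We have shown that $R$ is generated by $X$, together with $X'$ in the
 orthogonal case.  If $N(d)=0$ then there are no generators of degree
 $d$, so $J$ is everything and $J^\perp=0$.

 Otherwise, the ring $Q=\Ind(E^0(BG_d))$ is spanned by the powers
 $c_d^i$ with $i<N(d)$.  The space $L\otimes J$ is spanned by the
 elements $[W]$ with $W$ decomposable, so $L\otimes Q$ is the ring of
 functions on the set $\{S_j\mid d_j=d\}$.  This has dimension $N(d)$,
 so our spanning set is a basis.  Hence $Q$ is the quotient of
 $E^0[c_d]$ by the characteristic polynomial of multiplication by $c_d$.
 Calculating in $L\otimes Q$, we see that this polynomial is $g_d$.  Its
 roots lie in $\nxi$, so $g_d(t)=t^{N(d)}\pmod{\mxi}$.
\end{proof}

\begin{proposition}\label{prop-regular}
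 Suppose that $N(d)>0$.  Then the complete local ring
 $Q=\Ind(E^0(BG_d))$ is regular if and only if the orbits with $d_j=d$
 all have the same order.
\end{proposition}
\begin{proof}
 Suppose that they all have order $p^s$.  If $s=0$ then $Q=E^0$.  If
 $s>0$ then $d\neq d_0$, so none of these orbits is real.  The weights
 of the relevant $S_j$ therefore run once over
 $\Phi[p^s]\setminus\Phi[p^{s-1}]$.  By Lemma~\ref{lem-torsion}(c), the
 element $g_d(0)/p$ is a unit in $D$.  As $E^0$ is integrally closed, it
 is a unit in $E^0$.  Thus $p\in c_dQ$, and the maximal ideal of $Q$ is
 generated by the $n$ elements $c_d,u_1,\dotsc,u_{n-1}$.  Since $Q$ has
 Krull dimension $n$, it is regular.

 Now suppose that several orders occur, and group the linear factors of
 $g_d$ according to the order of $\Om_j$.  The automorphisms of $L$ over
 $E^0$ act on the torsion points by group automorphisms, so they permute
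 the $\Gamma$-orbits of each order.  Each of the grouped factors
 therefore lies in $E^0[t]$.  Thus $Q$ is not a domain, and so is not a
 regular local ring.
\end{proof}

\begin{proposition}\label{prop-prim}
 Suppose that $N(d)>0$.  Then $\Prim(E^0(BG_d))$ is free of rank one
 over $Q=\Ind(E^0(BG_d))$.  Moreover, $\Prim(K^0(BG_d))$ has basis
 \[ \{c_d^i\mid\bN(d-1)\leq i<\bN(d)\}. \]
\end{proposition}
\begin{proof}
 The pairing identifies $J^\perp$ with $\Hom_{E^0}(Q,E^0)$, as a module
 over $E^0(BG_d)$.  As $Q=E^0[t]/g_d(t)$ with $g_d$ monic, this is
 freely generated over $Q$ by the functional that takes the coefficient
 of $t^{N(d)-1}$.

 Similarly, $\Prim(K^0(BG_d))$ is an ideal of dimension $N(d)$ over
 $\F_p$.  Put $k=\bN(d-1)$.  Every decomposable representation $W$ of
 dimension $d$ has $W^{(j)}\neq0$ for some $j<k$, so
 $\rho_0\dotsb\rho_{k-1}$ is orthogonal to $J$.  Reducing modulo $\nxi$,
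 we find that $c_d^k$ is primitive in $K^0(BG_d)$.  The $N(d)$ listed
 powers are therefore primitive.  They are linearly independent, because
 $c_d$ is nilpotent and the last of them is nonzero by
 Corollary~\ref{cor-socle}.
\end{proof}

\section{The remaining cases}\label{sec-fail}

We now drop the assumption that $p\nmid q$.  For $V\in\CV$, put
$\beta_V=\tr_1^{\Aut(V)}(1)$.  Then
$\beta_U\times\beta_V=\beta_{U\oplus V}$.  We also have
$\int\beta_V=1$, so $\beta_V$ is nonzero in both $R$ and $\bR$.

\begin{proposition}\label{prop-not-orth}
 In the orthogonal case, $R$ and $\bR$ have zero divisors.
\end{proposition}
\begin{proof}
 Let $U$ and $V$ be the two spaces of smallest positive dimension.  Then
 $U\oplus U\simeq V\oplus V$, so
 $(\beta_U-\beta_V)\times(\beta_U+\beta_V)=0$.  Both factors are
 nonzero, because $\beta_U$ and $\beta_V$ live on different components
 of $B\CV$.
\end{proof}

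\begin{proposition}\label{prop-defining}
 Suppose that $p\mid q$, and that $\CV$ is linear, unitary or
 symplectic.  Then $\bR$ has zero divisors, and $R$ is not a polynomial
 algebra over $E^0$.
\end{proposition}
\begin{proof}
 Let $U$ be the space of smallest positive dimension.
 Theorem~\ref{thm-duality} identifies $\bR$ with
 $\bigoplus_dK_0(B\CV_d)$.  Under this identification, $\int$ becomes
 the augmentation, and multiplication by $\beta_U$ becomes the map
 induced by $V\mapsto V\oplus U$.  The stable group
 $\bigcup_k\Aut(U^k)$ has trivial reduced mod $p$ homology.  This is due
 to Quillen~\cite{Qu} in the linear case; for the other two cases, see
 \cite[Theorem III.4.6]{FP} or the introduction of~\cite{SW}.  Its
 reduced $K$-homology therefore vanishes as well.  Thus, every
 $f\in K^0(B\CV_d)$ with $\int f=0$ is annihilated by a $\times$-power
 of $\beta_U$.

 The group in dimension $2$ has order divisible by $p$, so it receives
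 at least two conjugacy classes of homomorphisms from $\Z_p^n$.  By
 \cite[Theorems B and C]{HKR}, the number of such classes is both the
 Euler characteristic of $K^*(B\CV_2)$ and the rank of $E^0(B\CV_2)$.
 In particular, there is a nonzero $f\in K^0(B\CV_2)$ with $\int f=0$.
 This proves the first claim.

 Now suppose that $R$ is polynomial, so that $R/\mxi R$ is a domain and
 each of the finitely generated modules $M=E^0(B\CV_d)$ is free.  By
 self-duality, there is a universal coefficient spectral sequence
 \[ \Ext_{E^*}^{s}(E^*(B\CV_d),E^*)\Longrightarrow E^*(B\CV_d), \]
 whose edge map $M\to\Hom_{E^0}(M,E^0)$ is given by the pairing.  After
 localising at a prime of height one, only $s=0$ and $s=1$ remain, so
 the edge map becomes surjective.  Its determinant thus lies in no prime
 of height one, and so is a unit.  In other words, the pairing on $M$ is
 perfect.  If $f\in M$ maps to zero in $K^0(B\CV_d)$, then
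 $\ip{f,M}\subseteq\mxi$, and hence $f\in\mxi M$.

 This shows that $R/\mxi R$ is a subring of $\bR$.  It contains
 $\beta_U$, and has dimension at least two in degree $2$.  The argument
 above now produces zero divisors in $R/\mxi R$, which is a
 contradiction.
\end{proof}

\appendix
\section{Index of notation}\label{apx-index}

\begin{itemize}
 \item $\CV$, $R$, $\bR$, $\Gamma$, $\Phi$, $\Om_j$, $d_j$, $h$, $N(d)$,
  $\bN(d)$, $X$, $X'$: Section~\ref{sec-intro}
 \item $W^{(j)}$, $\mu_j(W)$, $S_j$: Proposition~\ref{prop-reps}
 \item $V_d$, $G_d$, $V'$, $G'$, $S'_j$: Definition~\ref{defn-Gd}
 \item $\int$, $\ip{f,g}$: Theorem~\ref{thm-duality}
 \item $c_i$, $x_k$: Definition~\ref{defn-chern}
 \item $L$, $D$, $\nxi$, $x(a)$: Definition~\ref{defn-D}
 \item The functions $[W]$: Definition~\ref{defn-bracket}
 \item $\rho_j$, $\theta_d$: Definition~\ref{defn-rho},
  Proposition~\ref{prop-point}
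 \item $y_j$, $\sigma_\alpha$, $\pi$: Definitions~\ref{defn-y}
  and~\ref{defn-pi}
 \item $y'_j$, $y^W$, $z^W$, $\kappa_j$, $\Delta_d$:
  Definitions~\ref{defn-yW} and~\ref{defn-z}
 \item $\Ind$, $\Prim$, $g_d$: Definition~\ref{defn-IJ},
  Proposition~\ref{prop-ind}
\end{itemize}

\end{document}
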